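\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\bP{\mathbb{P}}
\newcommand\bM{\mathbb{M}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[The Stokes system with time-measurable viscosity]
{A regularity theory for the Stokes system with time-measurable viscosity and the no-slip condition in a weighted $L_q(L_p)$-space}
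\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness, and maximal $L_q(L_p)$-regularity for the nonstationary Stokes system with the no-slip boundary condition, for viscosity tensors that are merely measurable in time and have small or vanishing mean oscillation in space.
The result holds in the half space and in bounded $C^3$ domains, for all $p,q\in(1,\infty)$ and all Muckenhoupt weights in time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Stokes system with the no-slip boundary condition:
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\cL u-\nabla\pi+f,\quad \dv u=0\quad&\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=0&\text{in }\Omega.
\end{cases}
\end{equation}
The set $\Omega\subset\bR^d$, $d\ge2$, is the half space $\bR^d_+$ or a bounded $C^3$ domain, and
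$$
\cL u:=\sum_{\alpha,\beta=1}^dA^{\alpha\beta}(t,x)D_{\alpha\beta}u,
$$
where each $A^{\alpha\beta}$ is a measurable function with values in the complex $d\times d$ matrices.
We call $A=(A^{\alpha\beta})$ the viscosity tensor and write $|A|$ for its Euclidean norm. Two properties of $A$ will matter.
\begin{itemize}
\item Let $0<\kappa\le1$ and $M\ge d$. The tensor is \textbf{elliptic} (with $(\kappa,M)$) if, at every $(t,x)$, we have $|A|\le M$ and
\begin{equation}\label{eq:ell}
\Re\sum_{\alpha,\beta}\xi_\alpha\xi_\beta\,(A^{\alpha\beta}\eta)\cdot\bar\eta\ge\kappa|\xi|^2|\eta|^2
\quad\text{for all }\xi\in\bR^d,\ \eta\in\mathbb C^d\text{ with }\xi\cdot\eta=0.
\end{equation}
\item For $R\in(0,\infty]$, the \textbf{spatial mean oscillation} of $A$ is
$$
A^\sharp_R:=\sup_t\ \sup_{x\in\overline\Omega,\ r<R}\ \fint_{\Omega_r(x)}\Big|A(t,z)-\fint_{\Omega_r(x)}A(t,\cdot)\Big|\dd z,
\qquad\Omega_r(x):=\Omega\cap B_r(x).
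$$
\end{itemize}
Nothing beyond measurability is assumed in $t$. We ask whether $u_t$, $D^2u$, and $\nabla\pi$ are still controlled by $f$ in $L_q((0,T),w\dd t;L_p(\Omega))$, where $w$ is a weight of the following kind.

\begin{defn}
For $q\in(1,\infty)$, a weight $w$ on $\bR$ belongs to $A_q(\bR)$ if
$$
[w]_{A_q}:=\sup_{I}\Big(\fint_Iw\Big)\Big(\fint_Iw^{-1/(q-1)}\Big)^{q-1}<\infty,
$$
the supremum being over bounded intervals.
\end{defn}

We first recall what is known without the constraint $\dv u=0$.
Krylov \cite{Kr} developed an $L_p$-theory for parabolic equations with coefficients measurable in $t$ and VMO in $x$.
Dong and Kim extended it to systems and the Dirichlet problem \cite{DK11}, and to weighted mixed norms \cite{DK18}.
An operator-theoretic approach is due to Gallarati and Veraar \cite{GV}.
For other results with time-measurable coefficients we refer to \cite{CKL,CR,KK}.

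For the Stokes system the known results fall into two groups.
The first group treats the no-slip condition. The case $\cL=\Delta$ is due to Solonnikov \cite{So77} and Giga and Sohr \cite{GS}.
Variable viscosity was studied by Solonnikov \cite{So01}, Bothe and Pr\"uss \cite{BP}, and Abels \cite{Ab}, in each case with coefficients that are at least continuous in $(t,x)$.
The second group allows coefficients $a^{\alpha\beta}(t,x)I$ that are measurable in $t$ and have small mean oscillation in $x$.
Dong and Phan \cite{DP} obtained interior estimates. Dong, Kim, and Phan \cite{DKP} obtained boundary estimates under the Lions slip condition. Dong and Kwon \cite{DKw} proved weighted estimates in the whole space and further boundary estimates under the Lions condition.

To our knowledge, it has remained open whether the no-slip problem has maximal $L_p$-regularity for time-measurable coefficients, even for $\cL=a^{\alpha\beta}(t)D_{\alpha\beta}$ in a half space.
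Neither of the existing methods applies.
The first freezes the coefficients in time, which requires some continuity in $t$.
The second obtains local estimates from the vorticity equation.
Under the no-slip condition the vorticity has no boundary condition, and the usual local estimates fail already for $\cL=\Delta$ \cite{Ka,CK}.

Our starting point is an idea of Choi, Kim, and Lee \cite{CKL}, who studied initial value problems on $\bR^d$.
They show that the $j$-th Littlewood--Paley projection of a solution decays exponentially in time, at the rate given by its frequency.
Integration against a temporal measure then produces the Laplace transform of that measure, so no Muckenhoupt condition on the measure is needed.
We apply this scheme in the tangential variables.
In \cite{CKL} the decay is read off from an explicit symbol. We have no such formula, and we derive the decay from a weighted energy estimate (Proposition \ref{prop:decay}).
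The measures that we insert arise from duality and are arbitrary nonnegative densities.
This gives an $L_p$-bound for the tangential Laplacian of $u$.
A separate argument shows that the tangential Laplacian controls everything else, including the pressure (Proposition \ref{prop:red}).

Several other ideas are borrowed.
The mean oscillation arguments follow \cite{Kr,DK11,DK18}, where tangential derivatives are also estimated first.
Conjugation by a slowly varying weight is the method of Davies \cite{Da}.
Our pressure bound is related to the estimate of Liu, Liu, and Pego \cite{LLP} for the Stokes pressure.
The local bootstrap in Section \ref{sec:local} follows Seregin \cite{Se}.

The result goes beyond earlier work in two directions.
\begin{enumerate}
\item \textbf{Rough coefficients with the no-slip condition}: continuity in $t$ is removed altogether, and continuity in $x$ is relaxed to VMO.
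\item \textbf{General viscosity tensors}: the equations may be fully coupled, and ellipticity is required only in divergence-free directions. This includes the linearizations of generalized Newtonian models.
\end{enumerate}

Here is the simplest special case.

\begin{thm}\label{thm:simple}
Let $T\in(0,\infty)$, $p,q\in(1,\infty)$, and $w\in A_q(\bR)$.
Let $(a^{\alpha\beta}(t))$ be a real, measurable, bounded, and uniformly positive definite matrix, and put $\cL=\sum a^{\alpha\beta}(t)D_{\alpha\beta}$.
Then for every $f\in L_q((0,T),w\dd t;L_p(\Omega))$ problem \eqref{eq:main} has a unique solution, and
$$
\int_0^T\big(\|u_t\|_{L_p}+\|D^2u\|_{L_p}+\|\nabla\pi\|_{L_p}\big)^qw\dd t\le N\int_0^T\|f\|_{L_p}^q\,w\dd t .
$$
If $\Omega=\bR^d_+$, then $N$ does not depend on $T$.
\end{thm}

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}.
Section \ref{sec:ex} gives examples, the proof of Theorem \ref{thm:simple}, and an application to non-Newtonian fluids.
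Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, apart from two propositions whose proofs occupy Section \ref{sec:props}.
The appendices collect the quoted results and three auxiliary lemmas.

\subsection*{Notation}
\begin{itemize}
\item We write $x=(x',y)\in\bR^{d-1}\times\bR$, $\bR^d_+=\{y>0\}$, and $u=(u',u^d)$. The symbols $D'$, $\nabla'$, $\dv'$, and $\Delta'$ refer to the variable $x'$.
\item For $x\in\overline{\bR^d_+}$, put $B_R^+(x):=B_R(x)\cap\bR^d_+$ and $Q_R(b,x):=(b-R^2,b)\times B_R^+(x)$.
\item $L_{p,\sigma}$ is the closure in $L_p(\Omega)$ of the solenoidal test fields, and $G_p$ is the space of gradients in $L_p(\Omega)$.
We have $L_p=L_{p,\sigma}\oplus G_p$, and $\bP$ denotes the projection onto $L_{p,\sigma}$.
The space $L_{p,\sigma}$ annihilates $G_{p'}$ and contains all solenoidal $W^1_p$ fields with zero trace. See \cite[Chapter III]{Ga}.
\item For $t<0$, solutions and data are extended by zero, and $A$ is extended by the tensor $A_0^{\alpha\beta}:=\delta^{\alpha\beta}I$ of the Laplacian.
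\item $N$ denotes a constant that may change from line to line.
\end{itemize}

\section{Main result}\label{sec:main}

\begin{defn}
Let $p,q\in(1,\infty)$ and $w\in A_q(\bR)$. Put
$$
\bL_{q,p}(T,w):=L_q((0,T),w\dd t;L_p(\Omega)).
$$
The space $\bW_{q,p}(T,w)$ consists of the vector fields $u$ such that $u,Du,D^2u,u_t\in\bL_{q,p}(T,w)$, $\dv u=0$, $u=0$ on $(0,T)\times\partial\Omega$, and $u(0)=0$.
\end{defn}

\begin{defn}[Solution]
A solution of \eqref{eq:main} in $\bW_{q,p}(T,w)$ is a pair $(u,\pi)$ such that $u\in\bW_{q,p}(T,w)$, $\nabla\pi\in\bL_{q,p}(T,w)$, and the equation holds almost everywhere.
Uniqueness refers to $(u,\nabla\pi)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $T\in(0,\infty)$, $p,q\in(1,\infty)$, and $[w]_{A_q}\le K$. Let $A$ be elliptic with $(\kappa,M)$.
There is a number $\delta=\delta(d,p,q,\kappa,M,K)>0$ with the following property. Suppose that either
\begin{enumerate}[(i)]
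\item $\Omega=\bR^d_+$ and $A^\sharp_\infty\le\delta$, or
\item $\Omega$ is a bounded $C^3$ domain and $A_R^\sharp\le\omega(R)$ for all $R>0$, where $\omega$ is nondecreasing and $\omega(0+)=0$.
\end{enumerate}
Then for every $f\in\bL_{q,p}(T,w)$ problem \eqref{eq:main} has a unique solution in $\bW_{q,p}(T,w)$, and
\begin{equation}\label{eq:est}
\|u_t\|_{\bL_{q,p}(T,w)}+\|D^2u\|_{\bL_{q,p}(T,w)}+\|\nabla\pi\|_{\bL_{q,p}(T,w)}\le N\|f\|_{\bL_{q,p}(T,w)}.
\end{equation}
In case (i), $N=N(d,p,q,\kappa,M,K)$. In case (ii), $N$ depends in addition on $\Omega$, $\omega$, and an upper bound for $T$.
\end{thm}

\begin{rem}
Since $u(t)$, and hence $u_t(t)$, lies in $L_{p,\sigma}$, the equation is equivalent to
\begin{equation}\label{eq:proj}
u_t=\bP(\cL u+f),\qquad\nabla\pi=(I-\bP)(\cL u+f).
\end{equation}
So in \eqref{eq:est} it is enough to estimate $D^2u$.
\end{rem}

\begin{rem}\label{rem:inv}
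The tensors that are elliptic with $(\kappa,M)$ form a convex set containing $A_0$.
This set is preserved by spatial averaging, rotations, parabolic scaling, time reversal, and the passage to the adjoint $\cL^*:=\sum(A^{\alpha\beta})^*D_{\alpha\beta}$.
\end{rem}

\begin{rem}
The quantity $A_R^\sharp$ is a supremum over $t$. In \cite{Kr,DKP,DKw} the oscillation is averaged in $t$, which is a weaker requirement.
We do not treat that class, nor weights in $x$.
\end{rem}

\section{Examples and Applications}\label{sec:ex}

Write $\mathbf Du:=\frac12(Du+Du^{T})$.

\begin{lem}\label{lem:ex}
The following operators have elliptic tensors.
\begin{enumerate}[(i)]
\item $\cL=\sum a^{\alpha\beta}(t,x)D_{\alpha\beta}$, where $(a^{\alpha\beta})$ is real, bounded, and uniformly positive definite.
\item $(\cL u)^i=\sum_\alpha[\mathbb S(t,x)\mathbf D(D_\alpha u)]_{i\alpha}$, where $\mathbb S(t,x)$ is a bounded family of linear maps on real symmetric matrices, and $\mathbb SE:E\ge c|E|^2$ for some $c>0$ and all trace-free $E$.
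\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is clear. For (ii), let $\xi\cdot\eta=0$ and $E:=\frac12(\eta\otimes\xi+\xi\otimes\eta)$.
Then $E$ is trace-free and $|E|^2=\frac12|\xi|^2|\eta|^2$.
The left side of \eqref{eq:ell} equals $\mathbb S(\Re E):\Re E+\mathbb S(\Im E):\Im E$, which is at least $c|E|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Here $A^\sharp_\infty=0$, so Lemma \ref{lem:ex}(i) and Theorem \ref{thm:main} apply.
\end{proof}

Let $\mathcal D_p$ be the space of solenoidal $W^2_p$ fields with zero trace, and put $\mathcal J_{q,p}:=(L_{p,\sigma},\mathcal D_p)_{1-1/q,q}$.

\begin{corollary}\label{cor:init}
For $w=1$, Theorem \ref{thm:main} remains true with the initial condition $u(0)=u_0\in\mathcal J_{q,p}$, provided $N\|u_0\|_{\mathcal J_{q,p}}$ is added to the right side of \eqref{eq:est}.
\end{corollary}
\begin{proof}
By the trace method of real interpolation, $u_0=v(0)$ for some $v\in W^1_q(0,\infty;L_{p,\sigma})\cap L_q(0,\infty;\mathcal D_p)$ of norm at most $N\|u_0\|_{\mathcal J_{q,p}}$.
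Apply Theorem \ref{thm:main} with right side $f-v_t+\cL v$, and add $v$ to the solution.
\end{proof}

Next consider the generalized Newtonian system
\begin{equation}\label{eq:gn}
u_t+u\cdot\nabla u=\dv\big(\nu(|\mathbf Du|^2)\mathbf Du\big)-\nabla\pi+f,\qquad\dv u=0,
\end{equation}
where $\nu\in C^1([0,\infty))$, $\nu(s)>0$, and $\nu(s)+2s\nu'(s)>0$.
Local strong solutions are constructed in \cite{BP}.
The following criterion against blow-up involves no modulus of continuity of $Du$, either in time or in space.

\begin{corollary}
Let $\Omega$ be a bounded $C^3$ domain, $p\in(1,\infty)$, $T<\infty$, and $f\in L_p((0,T)\times\Omega)$.
Let $u$ be a real solution of \eqref{eq:gn} that belongs to $W^1_p(0,\tau;L_{p,\sigma})\cap L_p(0,\tau;\mathcal D_p)$ for every $\tau<T$.
If $Du$ is bounded on $(0,T)\times\Omega$ and $(\mathbf Du)^\sharp_R\to0$ as $R\to0$, then $u_t,D^2u,\nabla\pi\in L_p((0,T)\times\Omega)$.
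\end{corollary}
\begin{proof}
Put $S(E):=\nu(|E|^2)E$. By the chain rule, the viscous term has the form in Lemma \ref{lem:ex}(ii) with $\mathbb S=S'(\mathbf Du)$.
For $s=|E|^2$ we have
$$
S'(E)F:F\ge\min\{\nu(s),\nu(s)+2s\nu'(s)\}|F|^2,
$$
so the tensor is elliptic.
On the bounded range of $\mathbf Du$ we have $|S'(E)-S'(F)|\le\varepsilon+N_\varepsilon|E-F|$ for every $\varepsilon>0$. Hence $A_R^\sharp\to0$ as $R\to0$.
The term $u\cdot\nabla u$ is bounded.
Apply Corollary \ref{cor:init} on $(0,\tau)$ and let $\tau\uparrow T$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $\|\cdot\|$ is the norm of $\bL_{q,p}(T,w)$, and
$$
Z:=|u_t|+|D^2u|+|\nabla\pi|.
$$
We begin by reducing the theorem to an \textit{a priori} estimate.

\begin{lem}\label{lem:cont}
Suppose that \eqref{eq:est} holds, with one constant, for all solutions in $\bW_{q,p}(T,w)$ and all the tensors $A_\theta:=\theta A+(1-\theta)A_0$, $\theta\in[0,1]$.
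Then \eqref{eq:main} is uniquely solvable for every $f\in\bL_{q,p}(T,w)$.
If the hypothesis holds for two values of $p$, and $f$ lies in both spaces, then the two solutions coincide.
\end{lem}
\begin{proof}
H\"older's inequality gives $\|u\|\le K^{1/q}T\|u_t\|$. So the operators
$$
u\mapsto u_t-\bP\cL_\theta u,\qquad\bW_{q,p}(T,w)\to L_q((0,T),w\dd t;L_{p,\sigma}),
$$
are bounded below uniformly in $\theta$.
By the reverse H\"older inequality, $L_{q_1}(0,T)\subset L_q((0,T),w\dd t)$ for large $q_1$.
By Proposition \ref{prop:classical}, the range at $\theta=0$ therefore contains $L_\infty(0,T;L_{p,\sigma})$.
This range is closed, so it is the whole space.
The method of continuity gives surjectivity at $\theta=1$, and \eqref{eq:proj} determines the pressure.
For the last assertion, run the same argument in the intersections of the two spaces.
\end{proof}

From here through Section \ref{sec:bmo}, $\Omega=\bR^d_+$.

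\subsection{Reduction to the tangential Laplacian}
For a vector field $F$ on $\bR^d_+$, let $\tilde F$ be its extension with $F'$ even and $F^d$ odd in $y$.
Then $(I-\bP)F$ is the restriction of $\nabla\Delta^{-1}\dv\tilde F$ to $\bR^d_+$.
Let $\cR F$ denote the first $d-1$ components of $(I-\bP)F$.

\begin{lem}\label{lem:press}
For a scalar function $H\in W^1_p(\bR^d_+)$, $1\le i\le d$, and $\varepsilon\in(0,1)$,
$$
\|\cR(D_yH\,e_i)\|_{L_p}\le N(d,p)\big(\varepsilon^{1-1/p}\|D_yH\|_{L_p}+\varepsilon^{-1/p}\|D'H\|_{L_p}\big).
$$
\end{lem}
\begin{proof}
If $i=d$, then $D_yH\,e_d=\nabla H-(\nabla'H,0)$. Hence $\cR(D_yH\,e_d)=\nabla'H-\cR(\nabla'H,0)$, which is bounded by $N\|D'H\|_{L_p}$.

Let $i<d$. Put $H_2(x',y):=H(x',\varepsilon y)$ and $H_1:=H-H_2$. Then
$$
\|D_yH_2\|_{L_p}=\varepsilon^{1-1/p}\|D_yH\|_{L_p},\qquad\|D'H_1\|_{L_p}\le2\varepsilon^{-1/p}\|D'H\|_{L_p}.
$$
The first identity takes care of $H_2$.
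The function $H_1$ has zero trace, so the even extension of $D_yH_1$ is the $y$-derivative of the odd extension $H_1^{o}$. Therefore
$$
\cR(D_yH_1\,e_i)=\nabla'\Delta^{-1}D_y\,(D_iH_1^{o}),
$$
and the Riesz transforms bound this by $N\|D'H_1\|_{L_p}$.
\end{proof}

\begin{prop}\label{prop:red}
There are $\delta_1,N>0$, depending only on $d,p,q,\kappa,M,K$, such that if $A^\sharp_\infty\le\delta_1$, then every solution in $\bW_{q,p}(T,w)$ satisfies
$$
\|Z\|\le N\big(\|f\|+\|\Delta'u\|\big).
$$
\end{prop}
\begin{proof}
Since $D_y^2u^d=-D_y\dv'u'$, all second derivatives of $u$ other than $D_y^2u'$ are bounded by $N|D'Du|$.
Let $B(t,x)$ be the upper left $(d-1)\times(d-1)$ block of $A^{dd}$.
Taking $\xi=e_d$ in \eqref{eq:ell} gives $\Re(B\eta'\cdot\bar\eta')\ge\kappa|\eta'|^2$.
The first $d-1$ equations can be written as
$$
u'_t-BD_y^2u'-\Delta'u'=g,\qquad|g|\le|f|+|\nabla'\pi|+N|D'Du|.
$$
Extend $u'$ oddly and $B$ evenly in $y$. If $\delta_1$ is small, Proposition \ref{prop:DK} yields
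\begin{equation}\label{eq:red1}
\|D^2u\|\le N\big(\|f\|+\|\nabla'\pi\|+\|D'Du\|\big).
\end{equation}

By \eqref{eq:proj},
$$
\nabla'\pi=\cR f+\sum_{\alpha,\beta,i,k}\Big(A^{\alpha\beta}_{ik}\,\cR(D_{\alpha\beta}u^k\,e_i)+[\cR,A^{\alpha\beta}_{ik}](D_{\alpha\beta}u^k\,e_i)\Big).
$$
Apply Proposition \ref{prop:harm}(ii), at each time, to the even extension of $A(t,\cdot)$. It bounds the commutators by $N\delta_1\|D^2u\|$.
The other terms in the sum are bounded by $N\|D'Du\|$ unless $\alpha=\beta=d$. In that case we use Lemma \ref{lem:press} with $H=D_yu^k$. Thus
$$
\|\nabla'\pi\|\le N\big(\|f\|+(\delta_1+\varepsilon^{1-1/p})\|D^2u\|+\varepsilon^{-1/p}\|D'Du\|\big).
$$
Insert this in \eqref{eq:red1} and fix $\varepsilon$ and $\delta_1$ small. We obtain
\begin{equation}\label{eq:red2}
\|D^2u\|\le N\big(\|f\|+\|D'Du\|\big).
\end{equation}

The odd extension of $u(t)$ lies in $W^2_p(\bR^d)$.
For $\rho\in(0,1)$, the Calder\'on--Zygmund inequality, rescaled in $y$, gives
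$$
\|D'D'u\|+\rho\|D'D_yu\|\le N\|\Delta'u+\rho^2D_y^2u\|.
$$
Hence $\|D'Du\|\le N(\rho^{-1}\|\Delta'u\|+\rho\|D^2u\|)$.
Take $\rho$ small in \eqref{eq:red2} and use \eqref{eq:proj}.
\end{proof}

\subsection{Coefficients depending only on time}
In this subsection $A=A(t)$ is elliptic with $(\kappa,M)$.
Convolution in $x'$ then maps solutions to solutions.
By mollifying, we may assume in proofs of \textit{a priori} estimates that all tangential derivatives of $u$, $\nabla\pi$, and $f$ lie in the same spaces as these functions do.

\begin{lem}\label{lem:L2}
Estimate \eqref{eq:est} holds for $p=q=2$ and $w=1$, with $N=N(d,\kappa,M)$.
\end{lem}
\begin{proof}
If $v\in W^1_2(\bR^d_+)$ is solenoidal with zero trace, then its extension by zero is solenoidal in $\bR^d$.
Plancherel's theorem and \eqref{eq:ell} give
$$
\Re\sum_{\alpha,\beta}\int A^{\alpha\beta}(t)D_\beta v\cdot\overline{D_\alpha v}\dd x\ge\kappa\|Dv\|_{L_2}^2.
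$$
Test the equation with $-\Delta'u$, which is solenoidal and has zero trace. The pressure drops out.
The inequality above, applied to $v=D_ku$ for $k<d$, yields $\kappa\|DD'u\|^2\le\|f\|\,\|\Delta'u\|$.
Now use Proposition \ref{prop:red}.
\end{proof}

Fix a smooth function $\Psi$ on $\bR^{d-1}$, supported in $\{1/2\le|\xi|\le2\}$, such that $\sum_{j\in\mathbb Z}\Psi(2^{-j}\xi)=1$ for $\xi\ne0$.
Let $\Delta_j$ be the Fourier multiplier in $x'$ with symbol $\Psi(2^{-j}\xi)$. For $x\in\bR^d$, put
$$
\Theta_j(x):=2^{jd}(1+2^j|x|)^{-d-1}.
$$
The next proposition is our substitute for the decay estimates of \cite[Section 4]{CKL}.

\begin{prop}\label{prop:decay}
Let $p\in[2,\infty)$, and let $(u,\pi)$ be a solution in $\bW_{p,p}(T,1)$.
There are $c,N>0$, depending only on $d,\kappa,M$, such that for all $j\in\mathbb Z$ and $(t,x)\in(0,T)\times\bR^d_+$,
$$
|4^j\Delta_ju(t,x)|^2\le N4^j\int_0^t\!\int_{\bR^d_+}\mathrm e^{-c4^j(t-s)}\Theta_j(x-z)|\Delta_jf(s,z)|^2\dd z\dd s.
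$$
\end{prop}

We postpone the proof to Section \ref{sec:decay}.
For a nonnegative Borel measure $\mu$ on $(0,T)\times\bR^d_+$, define
$$
\mathfrak L_j\mu(s,z):=4^j\int_{\{t>s\}}\mathrm e^{-c4^j(t-s)}\Theta_j(x-z)\,\mu(\mathrm dt,\mathrm dx).
$$
Up to the factor $4^j$, this is the Laplace transform at $c4^j$ of the measure obtained by averaging $\mu$ around $z$ and shifting time by $s$.

\begin{corollary}\label{cor:laplace}
Under the assumptions of Proposition \ref{prop:decay}, for every such $\mu$,
\begin{equation}\label{eq:laplace}
\int|4^j\Delta_ju|^2\dd\mu\le N\int_0^T\!\int_{\bR^d_+}|\Delta_jf|^2\,\mathfrak L_j\mu\dd z\dd s.
\end{equation}
Consequently $\|\Delta'u\|_{\bL_{p,p}(T,1)}\le N(d,p,\kappa,M)\|f\|_{\bL_{p,p}(T,1)}$ if $p>2$.
\end{corollary}
\begin{proof}
Inequality \eqref{eq:laplace} follows from Fubini's theorem.
Let $\mu=h\dd x\dd t$, where $h\ge0$ has norm one in $L_{(p/2)'}$.
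Then $\mathfrak L_j\mu\le NM_tM_xh$ for all $j$, where $M_t$ and $M_x$ are the Hardy--Littlewood maximal operators in $t$ and $x$.
Summing in $j$, we get
$$
\iint\sum_j|4^j\Delta_ju|^2\,h\le N\iint\sum_j|\Delta_jf|^2\,M_tM_xh\le N\Big\|\Big(\sum_j|\Delta_jf|^2\Big)^{1/2}\Big\|_{L_p}^2.
$$
Take the supremum over $h$, and apply Proposition \ref{prop:harm}(i) for each $(t,y)$.
\end{proof}

\begin{thm}\label{thm:time}
Theorem \ref{thm:main}(i) holds when $A=A(t)$.
\end{thm}
\begin{proof}
Call $(q,p,w)$ \emph{good} if \eqref{eq:est} holds for all $T$, all elliptic $A=A(t)$, and all solutions in $\bW_{q,p}(T,w)$, with $N=N(d,p,q,\kappa,M,K)$.
By Proposition \ref{prop:red}, this is the case once $\|\Delta'u\|\le N\|f\|$.
By Lemma \ref{lem:cont}, the problem is uniquely solvable for every good triple.

\emph{Step 1.} For $p\ge2$, the triple $(p,p,1)$ is good, by Lemma \ref{lem:L2} and Corollary \ref{cor:laplace}.

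\emph{Step 2. If $(q',p',1)$ is good, then so is $(q,p,1)$.}
Let $(u,\pi)$ be a solution in $\bW_{q,p}(T,1)$, and let $g\in\bL_{q',p'}(T,1)$.
By Remark \ref{rem:inv}, the backward problem
$$
-v_t=\cL^*v-\nabla\varpi+g,\quad\dv v=0,\quad v|_{y=0}=0,\quad v(T)=0
$$
has a solution with $\|D^2v\|_{\bL_{q',p'}(T,1)}\le N\|g\|_{\bL_{q',p'}(T,1)}$.
The field $\Delta'u$ solves \eqref{eq:main} with right side $\Delta'f$. Integration by parts gives
$$
\iint\Delta'u\cdot\bar g=\iint\Delta'f\cdot\bar v=\iint f\cdot\overline{\Delta'v}.
$$
Hence $\|\Delta'u\|\le N\|f\|$.

\emph{Step 3. If $(r,p,1)$ is good, $q>r$, and $w\in A_{q/r}(\bR)$, then $(q,p,w)$ is good.}
Here the constant depends on $r$ and $[w]_{A_{q/r}}$.
Let $(u,\pi)$ be a solution in $\bW_{q,p}(T,w)$. By H\"older's inequality it is also a solution in $\bW_{r,p}(T,1)$.
Put
$$
\varphi(t):=\|\Delta'u(t)\|_{L_p},\qquad\psi(t):=\|f(t)\|_{L_p}.
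$$
Let $0<b\le T$, $R>0$, $\lambda\ge2$, $I:=(b-R,b)$, and $J:=(b-\lambda R,b)$.
Let $u_1\in\bW_{r,p}(b,1)$ be the solution with right side $f1_J$. Then
\begin{equation}\label{eq:u1}
\|\Delta'u_1\|_{L_r(J;L_p)}\le N\|\psi\|_{L_r(J)}.
\end{equation}
The field $U:=\Delta'(u-u_1)$ lies in $\bW_{r,p}(b,1)$ and solves the homogeneous system on $J$.
Choose a Lipschitz function $\zeta(t)$ that vanishes for $t\le b-\lambda R$, equals $1$ on $I$, and satisfies $|\zeta'|\le2/(\lambda R)$.
Then $\zeta U$ is a solution with right side $\zeta'U$. Therefore
$$
\sup_{t,s\in I}\|U(t)-U(s)\|_{L_p}\le R^{1-\frac1r}\|U_t\|_{L_r(I;L_p)}\le N\lambda^{\frac1r-1}\Big(\fint_J\|U\|_{L_p}^r\Big)^{1/r}.
$$
Together with \eqref{eq:u1}, this bounds the mean oscillation of $\varphi$ on $I$.
In the notation of Proposition \ref{prop:FS}, we obtain
$$
\varphi^\sharp\le N\lambda^{\frac1r}(\bM\psi^r)^{1/r}+N\lambda^{\frac1r-1}(\bM\varphi^r)^{1/r}\quad\text{on }(-\infty,T).
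$$
That proposition gives $\|\Delta'u\|\le N\lambda^{1/r}\|f\|+N\lambda^{1/r-1}\|\Delta'u\|$. Now take $\lambda$ large.

\emph{Step 4.} By Steps 1 and 2, $(p,p,1)$ is good for all $p$.
By Step 3, $(q,p,1)$ is good for $q>p$, and by Step 2 also for $q<p$.
Finally, if $[w]_{A_q}\le K$, then $w\in A_{q/r}(\bR)$ for some $r\in(1,q)$, with $r$ and $[w]_{A_{q/r}}$ controlled by $q$ and $K$.
Apply Step 3 once more.
\end{proof}

\subsection{Small mean oscillation in the half space}\label{sec:bmo}
We need a local estimate for $\Delta'u$. Its right side includes the pressure and the time derivative.

\begin{prop}\label{prop:local}
Let $A=A(t)$ be elliptic, $r\in(1,\infty)$, and $\lambda\ge8$. Write $Q_R=Q_R(b,x)$.
Suppose that $u,Du,Z\in L_r(Q_{\lambda R})$, that $u_t=\cL u-\nabla\pi$ and $\dv u=0$ in $Q_{\lambda R}$, and that $u=0$ on the part of the boundary in $\{y=0\}$. Then
$$
\osc_{Q_R}\Delta'u\le N\lambda^{-\gamma}\Big(\fint_{Q_{\lambda R}}Z^r\Big)^{1/r},
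$$
where $\gamma=\gamma(d,r)>0$ and $N=N(d,r,\kappa,M)$.
\end{prop}

This is proved in Section \ref{sec:local}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The tensors $A_\theta$ satisfy the same assumptions as $A$. So by Lemma \ref{lem:cont} it suffices to prove \eqref{eq:est} for a given solution.
Choose $1<r<\sigma<\min\{p,q\}$, depending only on $p,q,K$, such that $w\in A_{q/\sigma}(\bR)$. Put $\theta_0:=1/r-1/\sigma$.
The functions $u$, $Du$, $Z$, and $f$ belong to $L_\sigma$ on bounded cylinders.

Fix $Q_R=Q_R(b,x)$ with $0<b\le T$, and let $\lambda\ge8$.
Let $\bar A(t)$ be the mean of $A(t,\cdot)$ over $B^+_{\lambda R}(x)$, and let $\bar\cL$ be the corresponding operator.
Put
$$
F:=1_{Q_{\lambda R}}\big(f+(\cL-\bar\cL)u\big).
$$
By Theorem \ref{thm:time}, the problem for $\bar\cL$ with right side $F$ has a solution $(u_1,\pi_1)$ in $\bW_{r,r}(b,1)$.
Its function $Z_1$ satisfies $\|Z_1\|_{L_r}\le N\|F\|_{L_r}$.
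The pair $(u-u_1,\pi-\pi_1)$ satisfies the assumptions of Proposition \ref{prop:local} for $\bar\cL$.
Hence the mean oscillation of $\Delta'u$ on $Q_R$ is at most
$$
N\lambda^{\frac{d+2}r}\Big(\fint_{Q_{\lambda R}}|F|^r\Big)^{1/r}+N\lambda^{-\gamma}\Big(\fint_{Q_{\lambda R}}Z^r\Big)^{1/r}.
$$
Since $|A-\bar A|\le2M$ and $\fint_{Q_{\lambda R}}|A-\bar A|\le\delta$, H\"older's inequality gives
$$
\Big(\fint_{Q_{\lambda R}}|F|^r\Big)^{1/r}\le\Big(\fint_{Q_{\lambda R}}|f|^\sigma\Big)^{1/\sigma}+N\delta^{\theta_0}\Big(\fint_{Q_{\lambda R}}Z^\sigma\Big)^{1/\sigma}.
$$
Therefore
$$
(\Delta'u)^\sharp\le N\lambda^{\frac{d+2}r}(\bM|f|^\sigma)^{1/\sigma}+N\big(\lambda^{\frac{d+2}r}\delta^{\theta_0}+\lambda^{-\gamma}\big)(\bM Z^\sigma)^{1/\sigma}.
$$
For $\delta\le\delta_1$, Propositions \ref{prop:red} and \ref{prop:FS} now give
$$
\|Z\|\le N\lambda^{\frac{d+2}r}\|f\|+N\big(\lambda^{\frac{d+2}r}\delta^{\theta_0}+\lambda^{-\gamma}\big)\|Z\|.
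$$
Choose $\lambda$ large and then $\delta$ small, so that the last term is absorbed.
\end{proof}

\subsection{Bounded domains}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Again only the \textit{a priori} estimate is needed. Normalize $\pi(t)$ to have mean zero on $\Omega$.

\emph{Step 1. Localization.}
Let $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$, and near $x_0$ the domain is $\{y>h(x')\}$, where $h\in C^3$, $h(0)=0$, and $\nabla h(0)=0$.
Put $\Phi(x',y):=(x',y+h(x'))$ and $z_0:=0$.
If instead $x_0\in\Omega$, put $z_0:=e_d$, and let $\Phi$ be the translation taking $z_0$ to $x_0$.
In both cases $\det D\Phi=1$, and $|D\Phi-I|\le NR$ on $B_{4R}(z_0)$ for small $R$.

The mean oscillation of $A(t,\Phi(\cdot))$ on any set $B_r^+(z)\subset B^+_{4R}(z_0)$ is at most $N\omega(NR)$.
By Lemma \ref{lem:ext} and Remark \ref{rem:inv}, there is an elliptic tensor $\tilde A$ on $\bR^d_+$ such that $\tilde A=A\circ\Phi$ on $B_R^+(z_0)$ and $\tilde A^\sharp_\infty\le N\omega(NR)$.
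Take $R$ so small that part (i) applies to $\tilde A$.

For $\zeta\in C_c^\infty(\Phi(B_R(z_0)))$, define on $\bR^d_+$
$$
v:=(D\Phi)^{-1}(\zeta u)\circ\Phi,\qquad\varpi:=(\zeta\pi)\circ\Phi,\qquad g:=\dv v=(\nabla\zeta\cdot u)\circ\Phi.
$$
The chain rule gives
\begin{align*}
|v_t-\tilde\cL v+\nabla\varpi|\le{}&N_1R\big(|v_t|+|D^2v|+|\nabla\varpi|\big)\\
&+N(\zeta)\big(|f|+|u|+|Du|+|\pi|\big)\circ\Phi\cdot1_{B_R^+(z_0)},
\end{align*}
where $N_1$ does not depend on $R$ or $\zeta$.
The function $g(t)$ has zero trace and mean zero.
With the operator $\cC$ of Lemma \ref{lem:cone}, the field $v-\cC g$ belongs to $\bW_{q,p}(T,w)$ on $\bR^d_+$, and $\|D^2\cC g\|\le N(\zeta)(\|u\|+\|Du\|)$.
Apply part (i) to $(v-\cC g,\varpi)$, and fix $R$ small enough to absorb the term containing $N_1R$. This yields
$$
\|D^2(\zeta u)\|\le N\big(\|f\|+\|u\|+\|Du\|+\|\pi\|+\|\cK u_t\|\big),
$$
where $\cK V:=\cC\big((\nabla\zeta\cdot V)\circ\Phi\big)$.
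For $V\in L_{p,\sigma}$ we have $\int_\Omega\nabla\zeta\cdot V=0$. So Lemma \ref{lem:cone} shows that $\cK:L_{p,\sigma}\to L_p(\bR^d)$ is compact.

\emph{Step 2. Lower order terms.}
Sum over a finite partition of unity on $\overline\Omega$. We get compact operators $\cK_1,\dots,\cK_n$ such that
$$
\|D^2u\|\le N\Big(\|f\|+\|u\|+\|Du\|+\|\pi\|+\sum_{k=1}^n\|\cK_ku_t\|\Big).
$$
By \eqref{eq:proj} and Rellich's theorem, each of $\pi(t)$ and $\cK_ku_t(t)$ is the image of $\cL u(t)+f(t)$ under a fixed compact operator on $L_p(\Omega)$.
Lemma \ref{lem:ehr} and the interpolation inequality for $Du$ therefore give
$$
\|Du\|+\|\pi\|+\sum_k\|\cK_ku_t\|\le\varepsilon\|D^2u\|+N_\varepsilon\big(\|u\|+\|f\|\big)
$$
for every $\varepsilon>0$. Hence
\begin{equation}\label{eq:lower}
\|Z\|\le N\big(\|f\|+\|u\|\big),
\end{equation}
with $N$ independent of $T$.

\emph{Step 3. Removal of $\|u\|$.}
Put $\Lambda:=\big(\int_0^Tw^{-1/(q-1)}\big)^{q-1}$.
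For $\tau\le T$, H\"older's inequality and \eqref{eq:lower} on $(0,\tau)$ give
$$
\|u(\tau)\|_{L_p}^q\le N\Lambda\Big(\|f\|^q+\int_0^\tau\|u(t)\|_{L_p}^q\,w(t)\dd t\Big).
$$
Since $\Lambda\int_0^Tw\le KT^q$, Gr\"onwall's inequality yields $\|u\|^q\le NKT^q\mathrm e^{NKT^q}\|f\|^q$.
With \eqref{eq:lower}, this proves \eqref{eq:est}.
\end{proof}

\section{Proofs of Propositions \ref{prop:decay} and \ref{prop:local}}\label{sec:props}

Here $\Omega=\bR^d_+$ and $A=A(t)$. The statements depend on one another in the following order, so there is no circularity:
\begin{align*}
&\text{Proposition \ref{prop:red}}\to\text{Lemma \ref{lem:L2}}\to\text{Proposition \ref{prop:decay}}\\
&\qquad\to\text{Theorem \ref{thm:time}}\to\text{Proposition \ref{prop:local}}\to\text{Theorem \ref{thm:main}}.
\end{align*}

\subsection{Proof of Proposition \ref{prop:decay}}\label{sec:decay}
Replacing $u$ by $4^ju(4^{-j}t,2^{-j}x)$, we may assume that $j=0$. Put
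$$
v:=\Delta_0u,\qquad g:=\Delta_0f,\qquad\varpi:=\Delta_0(\Delta')^{-1}\dv'(\nabla'\pi).
$$
The operator $\Delta_0(\Delta')^{-1}\dv'$ is convolution in $x'$ with a Schwartz function, so $\varpi\in L_p$.
Since $\nabla\pi$ is curl-free, $\nabla\varpi=\Delta_0\nabla\pi$.
Thus $(v,\varpi)$ is a solution with right side $g$, and both $v$ and $\varpi$ have tangential spectrum in $\{1/2\le|\xi|\le2\}$.

\emph{Step 1. The weight.}
Take a nonzero Schwartz function $\phi$ on $\bR^d$ whose Fourier transform is supported in $B_{1/2}$, and put
$$
\chi:=|\phi|^2*(1+|\cdot|)^{-(d+1)/2}.
$$
Then $\chi$ has spectrum in $\overline{B_1}$ and is comparable to $(1+|\cdot|)^{-(d+1)/2}$. Moreover $|D^k\chi|\le N_k\chi$ for every $k$.
Fix $(t,x)$. For $\varepsilon\in(0,1/4]$, define
$$
\rho(s,z):=\mathrm e^{-\varepsilon(t-s)}\chi(\varepsilon(z-x)),\qquad 0<s<t.
$$
Then
\begin{equation}\label{eq:rho}
|\partial_s^aD^k\rho|\le N\varepsilon\rho\qquad\text{if }a\le1,\ k\le3,\text{ and }a+k\ge1.
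\end{equation}
The functions $\rho v$, $\rho\varpi$, and $\nabla\rho\cdot v$ have tangential spectrum in $\{1/4\le|\xi|\le3\}$.

For the rest of this proof, $\|\cdot\|$ is the norm of $L_2((0,t)\times\bR^d_+)$. Put
\begin{gather*}
\cN(V):=\|V_s\|+\|V\|+\|DV\|+\|D^2V\|,\\
Y:=\|\rho v_s\|+\|\rho v\|+\|\rho Dv\|+\|\rho D^2v\|+\|\rho\varpi\|.
\end{gather*}
Since $\rho\in L_2\cap L_\infty$ and $p\ge2$, the number $Y$ is finite. By \eqref{eq:rho},
\begin{equation}\label{eq:Y}
\big|\cN(\rho v)+\|\rho\varpi\|-Y\big|\le N\varepsilon Y.
\end{equation}

\emph{Step 2. Correction of the divergence.}
Let
$$
h:=\dv(\rho v)=\nabla\rho\cdot v,\qquad V:=\big(\nabla'(\Delta')^{-1}h,\,0\big).
$$
The multiplier defining $V$ acts in $x'$ only and is bounded by $4$ on the spectrum of $h$.
Hence $\dv V=h$, the field $V$ vanishes at $y=0$ and at $s=0$, and
$$
\cN(V)\le4\cN(h)\le N\varepsilon Y.
$$
It follows that $W:=\rho v-V$ belongs to $\bW_{2,2}(t,1)$. It satisfies
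$$
W_s-\cL W+\nabla(\rho\varpi)=\rho g+G,
$$
where
$$
G:=\rho_sv-[\cL,\rho]v+\varpi\nabla\rho-(V_s-\cL V).
$$
By \eqref{eq:rho} and the bound for $\cN(V)$, we have $\|G\|\le N\varepsilon Y$.

Because of the spectral gap,
$$
\|W\|+\|DW\|\le N\|D^2W\|,\qquad\|\rho\varpi\|\le4\|\nabla'(\rho\varpi)\|.
$$
Lemma \ref{lem:L2} therefore gives $\cN(W)+\|\rho\varpi\|\le N(\|\rho g\|+\varepsilon Y)$.
Combining this with \eqref{eq:Y}, we find $Y\le N\|\rho g\|+N\varepsilon Y$.
Fix $\varepsilon=\varepsilon(d,\kappa,M)$ so that the last term is absorbed. Then
\begin{equation}\label{eq:N}
\cN(\rho v)\le N\|\rho g\|.
\end{equation}

\emph{Step 3. The pointwise bound.}
The field $U:=\rho v$ vanishes at $s=0$ and at $y=0$.
So it is continuous in $s$ with values in $W^1_2(\bR^d_+)$, and
$$
\|U(t)\|_{L_2}^2+\|DU(t)\|_{L_2}^2=2\Re\int_0^t\!\int_{\bR^d_+}U_s\cdot\overline{(U-\Delta U)}\le N\cN(U)^2.
$$
Its tangential spectrum is bounded. Bernstein's inequality in $x'$ and the fundamental theorem of calculus in $y$ give
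$$
|U(t,x)|^2\le N\|U(t,\cdot,y)\|_{L_2(\bR^{d-1})}^2\le N\|U(t)\|_{L_2}\|D_yU(t)\|_{L_2}\le N\cN(U)^2.
$$
Since $U(t,x)=\chi(0)v(t,x)$, estimate \eqref{eq:N} yields
$$
|v(t,x)|^2\le N\int_0^t\!\int_{\bR^d_+}\mathrm e^{-2\varepsilon(t-s)}(1+|x-z|)^{-d-1}|g(s,z)|^2\dd z\dd s.
$$
This is the assertion, with $c=2\varepsilon$.\qed

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:local}
We may assume that $\lambda R=1$ and $b=0$.
It suffices to bound a parabolic H\"older seminorm of $\Delta'u$ on $Q_{1/8}(0,x)$ by $N\|Z\|_{L_r(Q_1(0,x))}$.
If $y\ge1/4$, we work in the interior cylinder $Q_{1/4}(0,x)$. If $y<1/4$, we work in $Q_{3/4}(0,(x',0))$.
After scaling and translation, it is enough to prove
\begin{equation}\label{eq:holder}
[\Delta'u]_{C^{\gamma/2,\gamma}(Q_{1/2})}\le N\|Z\|_{L_r(Q_1)},\qquad Q_\tau:=Q_\tau(0,z_0),
\end{equation}
in the two cases $z_0=0$ and $z_0=e_d$.

For $s\in(1,\infty)$ and $\tau\le1$, put
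$$
E_s(u,\pi;\tau):=\|u_t\|_{L_r(L_s)}+\|u\|_{L_r(W^2_s)}+\|\pi\|_{L_r(W^1_s)},
$$
where the norms are taken over $Q_\tau$ and the outer norm is in time.

\emph{Step 1. Normalization.}
Consider the solenoidal fields $u$ with $u,Du,D^2u,u_t\in L_r(Q_1)$, vanishing on $\{y=0\}$ if $z_0=0$.
By the Aubin--Lions lemma, this space embeds compactly in $L_r(W^1_r)$.
Hence the seminorm $\|u_t\|_{L_r}+\|D^2u\|_{L_r}$ controls the full norm modulo its kernel.
The kernel consists of time-independent affine fields. They solve the homogeneous system with zero pressure, and $\Delta'$ annihilates them.
Subtract such a field from $u$, and subtract the spatial mean from $\pi$. We may then assume that
$$
E_r(u,\pi;1)\le N\|Z\|_{L_r(Q_1)}.
$$

\emph{Step 2. Gain of regularity.}
We claim that if $1/2\le\tau'<\tau\le1$, $1<s\le s_1<\infty$, and $1/s-1/s_1\le1/d$, then
\begin{equation}\label{eq:gain}
E_{s_1}(u,\pi;\tau')+E_s(D'u,D'\pi;\tau')\le NE_s(u,\pi;\tau).
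\end{equation}
Write $E$ for $E_s(u,\pi;\tau)$, and assume that it is finite.
Let $\zeta\in C_c^\infty((-\tau^2,1)\times B_\tau(z_0))$ equal $1$ on $Q_{\tau'}$.
Put $g:=\dv(\zeta u)=\nabla\zeta\cdot u$, extended by zero to $\bR^d$. It has mean zero at each time.
The fields $u$ and $D'u$ have zero trace, and $W^1_s\subset L_{s_1}$. Therefore
$$
\|g_t\|_{L_r(L_s)}+\|g\|_{L_r(W^1_s\cap W^1_{s_1})}+\|D'g\|_{L_r(W^1_s)}\le NE,
$$
with the spatial norms taken over $\bR^d$. By Lemma \ref{lem:cone},
\begin{equation}\label{eq:Cg}
\|\cC g_t\|_{L_r(W^1_s)}+\|\cC g\|_{L_r(W^2_s\cap W^2_{s_1})}+\|D'\cC g\|_{L_r(W^2_s)}\le NE.
\end{equation}
The pair $(v,\varpi):=(\zeta u-\cC g,\zeta\pi)$ is a solution in $\bW_{r,s}$ on the time interval $(-\tau^2,0)$, with right side
$$
F:=\zeta_tu-[\cL,\zeta]u+\pi\nabla\zeta-\cC g_t+\cL\cC g.
$$
The first four terms are bounded by $NE$ in $L_r(W^1_s)$, and the last is controlled by \eqref{eq:Cg}. Hence
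$$
\|F\|_{L_r(L_s\cap L_{s_1})}+\|D'F\|_{L_r(L_s)}\le NE.
$$
Theorem \ref{thm:time} and the last assertion of Lemma \ref{lem:cont} bound $v$ in $\bW_{r,s_1}$ and $\nabla\varpi$ in $L_r(L_{s_1})$.
Theorem \ref{thm:time}, applied to tangential difference quotients, bounds $D'v$ in $\bW_{r,s}$ and $\nabla D'\varpi$ in $L_r(L_s)$.
On $Q_{\tau'}$ we have $u=v+\cC g$ and $\pi=\varpi$. So \eqref{eq:gain} follows from these bounds and \eqref{eq:Cg}.

\emph{Step 3. Iteration.}
Fix $s\ge r$ with $d/s<2-2/r$.
The pair $(D'u,D'\pi)$ satisfies the same equations and boundary condition as $(u,\pi)$, so \eqref{eq:gain} can be iterated.
Finitely many steps raise the spatial exponent from $r$ to $s$, and two more steps give
$$
E_s(\Delta'u,\Delta'\pi;1/2)\le NE_r(u,\pi;1).
$$
By the parabolic Sobolev embedding and the choice of $s$, the space $W^1_r(L_s)\cap L_r(W^2_s)$ on $Q_{1/2}$ embeds in $C^{\gamma/2,\gamma}$ for some $\gamma>0$.
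With Step 1, this proves \eqref{eq:holder}.\qed

\appendix

\section{Quoted results}

Let $\mathcal X$ be either $(-\infty,T)$, equipped with its bounded subintervals, or $(-\infty,T)\times\bR^d_+$, equipped with the cylinders $Q_R(b,x)$, $b\le T$.
Taking suprema over those sets $Q$ that contain a given point, define
$$
\bM\varphi:=\sup_Q\fint_Q|\varphi|,\qquad\varphi^\sharp:=\sup_Q\fint_Q\Big|\varphi-\fint_Q\varphi\Big|.
$$

\begin{prop}[{\cite[Section 2]{DK18}}]\label{prop:FS}
Let $p,q\in(1,\infty)$ and $[w]_{A_q}\le K$.
Let $\|\cdot\|$ be the norm of $L_q(w\dd t)$ or of $L_q(w\dd t;L_p)$ on $\mathcal X$, respectively.
If $\|\varphi\|<\infty$, then
$$
\|\bM\varphi\|\le N\|\varphi\|,\qquad\|\varphi\|\le N\|\varphi^\sharp\|,
$$
where $N=N(d,p,q,K)$.
\end{prop}

\begin{prop}[{\cite[Section 5]{DK18}}]\label{prop:DK}
Let $p,q\in(1,\infty)$ and $[w]_{A_q}\le K$.
Let $a^{\alpha\beta}(t,x)$, $x\in\bR^d$, be $m\times m$ matrices, bounded by $M$, that satisfy the inequality in \eqref{eq:ell} for all $\xi\in\bR^d$ and all $\eta\in\mathbb C^m$.
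There are $\delta,N>0$, depending only on $d,m,p,q,\kappa,M,K$, such that if $\sup_t[a(t,\cdot)]_{\mathrm{BMO}}\le\delta$, then
$$
\|D^2v\|\le N\Big\|v_t-\sum_{\alpha,\beta} a^{\alpha\beta}D_{\alpha\beta}v\Big\|
$$
in $L_q((0,T),w\dd t;L_p(\bR^d))$, whenever $v,Dv,D^2v,v_t$ lie in this space and $v(0)=0$.
\end{prop}

In \cite{DK18} the estimate is stated on $\bR^{d+1}$, with an additional term $\lambda v$ and $\lambda$ large.
Our hypotheses are scale invariant, so it holds for all $\lambda>0$ with the same constant.
To obtain the form above, take the Laplacian for $t\notin(0,T)$, extend $v$ by zero for $t<0$ and by the solution of $v_t=\Delta v-\lambda v$ for $t>T$, and let $\lambda\downarrow0$.

\begin{prop}[\cite{So77,GS}]\label{prop:classical}
Let $\cL=\Delta$, $p,q\in(1,\infty)$, and $T<\infty$.
For every $f\in\bL_{q,p}(T,1)$, problem \eqref{eq:main} has a solution in $\bW_{q,p}(T,1)$.
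It is given by Duhamel's formula for the Stokes semigroup, and so does not depend on $p$ or $q$.
\end{prop}

\begin{prop}\label{prop:harm}
Let $p\in(1,\infty)$.
\begin{enumerate}[(i)]
\item \cite{Gr} For $g\in L_p(\bR^{d-1})$ and $v\in W^2_p(\bR^{d-1})$,
$$
\Big\|\Big(\sum_j|\Delta_jg|^2\Big)^{\frac12}\Big\|_{L_p}\le N\|g\|_{L_p},\qquad
\|\Delta'v\|_{L_p}\le N\Big\|\Big(\sum_j|4^j\Delta_jv|^2\Big)^{\frac12}\Big\|_{L_p}.
$$
\item \cite{CRW} The commutator of $D_iD_k\Delta^{-1}$ with multiplication by $a$ has norm at most $N(d,p)[a]_{\mathrm{BMO}}$ on $L_p(\bR^d)$.
\end{enumerate}
\end{prop}

\section{The divergence equation and VMO coefficients}

The following translation invariant variant of Bogovski\u\i's operator \cite[Chapter III]{Ga} is classical.
Fix $\vartheta\in C^\infty(\mathbb S^{d-1})$, supported in $\{z_d>0\}$, with integral one. Put
$$
\cC g:=k*g,\qquad k(z):=z|z|^{-d}\vartheta(z/|z|).
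$$

\begin{lem}\label{lem:cone}
Let $s\in(1,\infty)$, and let $X_s$ be the space of $g\in L_s(\bR^d)$ that have mean zero and support in $\overline{B_2^+(0)}$.
For $g\in X_s$ we have $\dv\cC g=g$ and $\cC g=0$ in $\{y<0\}$. Moreover, $\cC$ commutes with derivatives, and
$$
\|\cC g\|_{W^{m+1}_s(\bR^d)}\le N\|g\|_{W^m_s(\bR^d)},\qquad m=0,1.
$$
The operator $\cC:X_s\to L_s(\bR^d)$ is compact.
\end{lem}
\begin{proof}
The distribution $\dv k$ is the Dirac mass at the origin, and $k$ is supported in $\{z_d\ge0\}$. This gives the first two assertions.
The distribution $Dk$ is homogeneous of degree $-d$ and smooth away from the origin, so $\|D\cC g\|_{L_s}\le N\|g\|_{L_s}$.
Young's inequality bounds $\cC g$ in $L_s(B_4)$.
Since $g$ has mean zero, $|\cC g(x)|\le N|x|^{-d}\|g\|_{L_1}$ for $|x|\ge4$.
This proves the case $m=0$ and, with Rellich's theorem, the compactness.
For $m=1$, apply the case $m=0$ to $Dg$.
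\end{proof}

\begin{lem}\label{lem:ext}
Let $z_0\in\overline{\bR^d_+}$. Suppose that $a$ has mean oscillation at most $m$ on every $B_r^+(z)\subset B_{4R}^+(z_0)$, and let $\bar a$ be its mean over $B_{4R}^+(z_0)$.
Let $\phi\in C_c^\infty(B_{2R}(z_0))$ satisfy $0\le\phi\le1$, $\phi=1$ on $B_R(z_0)$, and $|\nabla\phi|\le2/R$.
Then $\bar a+\phi(a-\bar a)$ has mean oscillation at most $N(d)m$ on every $B_r^+(z)$.
\end{lem}
\begin{proof}
Put $b:=a-\bar a$ and $B:=B_r^+(z)$. If $r\ge R/2$, then $\fint_B|\phi b|\le Nm$.
Suppose that $r<R/2$ and that $B$ meets the support of $\phi$. Then $B_R^+(z)\subset B_{4R}^+(z_0)$.
Doubling the radius repeatedly shows that the mean $b_B$ satisfies $|b_B|\le Nm\log(2R/r)$. On $B$,
$$
|\phi b-\phi(z)b_B|\le|b-b_B|+\frac{2r}R|b_B|,
$$
and the mean of the right side is at most $Nm$.
\end{proof}

\begin{lem}\label{lem:ehr}
Let $\Omega$ and $A$ be as in Theorem \ref{thm:main}(ii), and let $\cK$ be a compact operator from $L_p(\Omega)$ to a Banach space.
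For every $\varepsilon>0$ there is $N=N(\varepsilon,\cK,\Omega,p,M,\omega)$ such that, for all $t$ and all $v\in W^2_p(\Omega)$,
$$
\|\cK(\cL(t)v)\|\le\varepsilon\|v\|_{W^2_p}+N\|v\|_{L_p}.
$$
\end{lem}
\begin{proof}
Let $\mathcal A$ be the set of time-independent tensors $a$ with $|a|\le M$ and $a_R^\sharp\le\omega(R)$ for all $R$.
For $a\in\mathcal A$, let $a_r(x)$ be the mean of $a$ over $\Omega_r(x)$.
Covering $\Omega$ by balls of radius $r$ with bounded overlap gives $\|a-a_r\|_{L_1}\le N\omega(3r)$.
For fixed $r$, the functions $a_r$ are uniformly bounded and equicontinuous. So $\mathcal A$ is precompact in $L_1(\Omega)$.

If the assertion fails, there are $a_n\in\mathcal A$ and $v_n$ such that $\|v_n\|_{W^2_p}=1$, $\|v_n\|_{L_p}\to0$, and $\|\cK(a_nD^2v_n)\|\ge\varepsilon$.
Then $D^2v_n\to0$ weakly in $L_p$.
Along a subsequence, $a_n$ converges boundedly almost everywhere, and hence $a_nD^2v_n\to0$ weakly in $L_p$.
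This contradicts the compactness of $\cK$.
\end{proof}

\end{document}
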